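# A reflection proof that the contact Riemannian curl of a unit tangent bundle vanishes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouarroudj and Ovsienko attach a contact vector field, the contact Riemannian curl, to a metric on a contact manifold. They show by a long coordinate calculation that it vanishes on the unit tangent bundle of every Riemannian manifold. We prove this without evaluating the curl, by using a reflection that fixes a fibre and reverses the contact form. We also give a short coordinate-free proof of their formula for the subsymbol of the Laplacian.

## 1. Introduction

### The theorem

Let $N$ be a contact manifold of dimension $2\ell+1\ge 3$, with a local contact form $\theta$. Put
$$
w=-\frac1{\ell+1},\qquad \mathrm{vol}=\theta\wedge(d\theta)^\ell,\qquad \Theta=\theta\otimes|\mathrm{vol}|^{w}.
$$
The weighted form $\Theta$ is unchanged when $\theta$ is multiplied by a positive function. As usual, a $w$-density $\varphi$ is the Hamiltonian of a unique contact vector field $X_\varphi$, determined by $\Theta(X_\varphi)=\varphi$.

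Let $h$ be a pseudo-Riemannian metric on $N$, with Levi-Civita connection $\nabla$. The *contact Riemannian curl* [BO] is the field $X_A$, where
$$
A=h^{ij}\nabla_i\Theta_j .
$$
Replacing $\theta$ by $-\theta$ changes the signs of both $\Theta$ and $A$, so $X_A$ depends only on $h$ and the contact structure.

Now let $(M,g)$ be a Riemannian manifold of dimension $n\ge2$. In the usual coordinates $(x,y)$ on $TM$, the unit tangent bundle $STM=\{g_{ij}y^iy^j=1\}$ carries the Liouville contact form and the Sasaki metric:
$$
\theta=g_{ij}\,y^j dx^i,\qquad \bar g=g_{ij}\,(dx^i dx^j+Dy^i Dy^j),\qquad Dy^i=dy^i+\Gamma^i_{jk}\,y^j dx^k. \tag{1}
$$
The main result of [BO] is the following.

**Theorem 1** ([BO, Theorem 5.1.1]). *For every Riemannian manifold $(M,g)$, the contact Riemannian curl of $(STM,\bar g)$ is identically zero.*

### Previous work

The only written proof I know is the original one [BO, §5]. It uses the inverse of $\bar g$, six families of Christoffel symbols of $\bar g$, a determinant formula for the contact volume, and four auxiliary identities. It ends with a cancellation of curvature terms.

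A shorter proof can be assembled from classical contact metric geometry. Tashiro [T] showed that (1) is a contact metric structure after constant rescalings. For such a structure the metric dual of the contact form is the Reeb field, and the Riemannian volume is a constant multiple of the contact volume [B, Chapters 4 and 9]. Hence $A$ is proportional to the divergence of the Reeb field, which vanishes by Liouville's theorem. I have not seen this deduction in print, but it is the natural one to compare with. Carried out from (1), it requires computing $d\theta$ in a frame adapted to $\bar g$, identifying the Reeb field, comparing the two volumes, and proving that the flow preserves volume.

### What is new

The proof in §2 needs none of the ingredients of either argument. It does not even compute $d\theta$, and the only fact it uses about $(M,g)$ is the existence of normal coordinates. It shows that the particular formula for $A$ is irrelevant: every natural scalar of the same differential order that is odd in $\theta$ vanishes on $STM$.

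Parity arguments in normal coordinates are classical, for instance in the theory of local Riemannian invariants [ABP]. The new point is to reverse the base point while leaving the tangent vector unchanged.

In §3, which is independent of §2, we prove a divergence formula for the subsymbol of any second-order operator. The theorem of [BO] on the Laplacian is an immediate special case. No result of [BO] is used in either section.

## 2. Proof of Theorem 1

Let $\mu_h$ be the volume density of $h$, and write $|\mathrm{vol}|=f\mu_h$. Since $\mu_h$ is parallel, the definition of $A$ reads
$$
A=a(h,\theta)\,|\mathrm{vol}|^w,\qquad a(h,\theta)=h^{ij}\bigl(\nabla_i\theta_j+w\,\theta_j\,\partial_i\log f\bigr).
$$
We use only three evident properties of the function $a$.

* **Naturality.** $a(r^*h,r^*\theta)=a(h,\theta)\circ r$ for every diffeomorphism $r$.
* **Oddness.** $a(h,-\theta)=-a(h,\theta)$.
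* **Order.** The value of $a(h,\theta)$ at a point depends only on the 1-jet of $h$ and the 2-jet of $\theta$ there.

Fix $p\in M$ and take normal coordinates on a ball $\mathbb B$ centred at $p=0$, so that $\partial_k g_{ij}(0)=0$. We show that $a=a(\bar g,\theta)$ vanishes on the fibre over $p$.

**Step 1: even metrics.** Suppose that $g_{ij}(-x)=g_{ij}(x)$. Then the $\Gamma^i_{jk}$ are odd functions of $x$. By (1), the reflection
$$
r(x,y)=(-x,\,y)
$$
preserves $STM|_{\mathbb B}$, each $Dy^i$, and $\bar g$, while $r^*\theta=-\theta$. Naturality and oddness give $a\circ r=-a$. Since $r$ fixes every point of the fibre over $p$, we get $a=0$ on that fibre.

**Step 2: arbitrary metrics.** Replace $g_{ij}(x)$ by its even part $\frac12\bigl(g_{ij}(x)+g_{ij}(-x)\bigr)$. This is again a Riemannian metric. It differs from $g$ by $O(|x|^3)$, because $\partial_kg_{ij}(0)=0$.

For either metric, parametrize the unit tangent bundle by $(x,u)\in\mathbb B\times S^{n-1}$, setting
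$$
y=u\big/\sqrt{g_{ij}(x)u^iu^j}.
$$
By (1), the coefficients of $\theta$ then involve no derivatives of $g$, and those of $\bar g$ involve at most first derivatives. So the replacement changes $\theta$ by $O(|x|^3)$ and $\bar g$ by $O(|x|^2)$. By the order property it does not change $a$ at $x=0$, and Step 1 applies. ∎

**Remark.** The same argument gives more than the vanishing of the trace. Write $\nabla\Theta=K\otimes|\mathrm{vol}|^w$. The tensor $K=\nabla\theta+w\,d\log f\otimes\theta$ has the same three properties as $a$, so $r^*K=-K$ in Step 1. Over $p$, the differential of $r$ is $-1$ on the horizontal space $\mathcal H=\{Dy=0\}$ and $+1$ on the vertical space $\mathcal V=\{dx=0\}$. Step 2 changes neither these spaces nor $K$ over $p$. Hence *$\nabla\Theta$ vanishes on $\mathcal H\times\mathcal H$ and on $\mathcal V\times\mathcal V$.*

## 3. The subsymbol of the Laplacian

We return to an arbitrary contact manifold $N$ with a pseudo-Riemannian metric $h$. Fix a weight $\lambda$ and put
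$$
c=\frac{\ell+1}{\ell+2}\,(2\lambda-1),\qquad\text{so that}\qquad 2\lambda-1=c\,(1-w).
$$
Write $L_U$ for the Lie derivative along a vector field $U$.

The *subsymbol* of Conley and Ovsienko [CO, §2.2], recalled in [BO, §4.2], assigns a contact field $\mathrm s\sigma(T)=X_{s(T)}$ to each operator $T$ of order at most two on $\lambda$-densities. The linear map $s$ is specified by the rules
$$
\begin{gathered}
s(F)=0,\qquad s(L_U)=\Theta(U),\qquad s(L_XL_Y)=-\tfrac c2\,L_Y\bigl(\Theta(X)\bigr),\\
s(L_XL_{X'})=\tfrac12\Theta([X,X']),\qquad s(L_YL_{Y'})=\tfrac12\Theta([Y,Y']).
\end{gathered}\tag{2}
$$
Here $F$ is multiplication by a function, $U$ is any vector field, $X,X'$ are contact fields, and $Y,Y'$ are tangent to $\ker\theta$. Every vector field is the sum of a contact field and a tangent field, and $L_YL_X=L_XL_Y-L_{[X,Y]}$. So the operators in (2) locally span all operators of order at most two.

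Trivialize all density bundles by powers of $\mu_h$, and let $\operatorname{div}$ be the divergence with respect to $\mu_h$. Then $\Theta$ is an ordinary 1-form, $A=\operatorname{div}(h^{-1}\Theta)$, and $L_U=U+\nu\operatorname{div}U$ on $\nu$-densities. Every operator of order at most two has a unique divergence form
$$
T\phi=\operatorname{div}(P\,d\phi)+Z\phi+F\phi,
$$
with $P:T^*N\to TN$ symmetric, $Z$ a vector field and $F$ a function. This decomposition is standard; see [KV] for its geometry.

**Proposition 2.** *For every such operator,*
$$
s(T)=\Theta(Z)-c\,\operatorname{div}(P\Theta).
$$

*Proof.* Call the right side $S(T)$. It is linear in $T$, so it suffices to check the rules (2). This also shows that those rules are consistent. The first two are clear.

For $T=L_UL_V$ with arbitrary vector fields $U,V$, the product rule gives
$$
P=\tfrac12(U\otimes V+V\otimes U),\qquad
Z=\tfrac12[U,V]+(\lambda-\tfrac12)\bigl((\operatorname{div}U)V+(\operatorname{div}V)U\bigr).
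$$
Put $\alpha=\Theta(U)$ and $\beta=\Theta(V)$, which are $w$-densities. Then
$$
\operatorname{div}(P\Theta)=\tfrac12\bigl(U\beta+\beta\operatorname{div}U+V\alpha+\alpha\operatorname{div}V\bigr).
$$
Since $\lambda-\frac12-\frac c2=-\frac c2w$, we obtain
$$
S(L_UL_V)=\tfrac12\Theta([U,V])-\tfrac c2\,(L_U\beta+L_V\alpha).
$$
The flow of a contact field rescales $\theta$ by positive functions, so it preserves $\Theta$. Thus $L_U\beta=\Theta([U,V])$ whenever $U$ is contact. The remaining three rules follow:

* If $U$ is contact and $V$ is tangent, then $\beta=0$ and hence $\Theta([U,V])=0$.
* If both are contact, then $L_U\beta+L_V\alpha=\Theta([U,V]+[V,U])=0$.
* If both are tangent, then $\alpha=\beta=0$. ∎

**Theorem 3** ([BO, Theorem 4.4.1]). *Let $\Delta^\lambda=-h^{ij}\nabla_i\nabla_j+F$ act on $\lambda$-densities, where $F$ is any function, such as a multiple of the scalar curvature. Then*
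$$
\mathrm s\sigma(\Delta^\lambda)=\frac{\ell+1}{\ell+2}\,(2\lambda-1)\,X_A .
$$
*In particular, on $(STM,\bar g)$ this subsymbol vanishes for every $\lambda$.*

*Proof.* Since $\mu_h$ is parallel, $P=-h^{-1}$ and $Z=0$. Proposition 2 gives $s(\Delta^\lambda)=cA$. The last assertion follows from Theorem 1. ∎

The original proof instead combines imported coordinate formulas for the subsymbol and for the Laplacian in a Darboux chart.

## 4. Two comments on the statements in [BO]

**The sign of the Laplacian.** In [BO, §4.3] the Laplacian is introduced as $d^*d$ and then displayed with leading term $+h^{ij}\nabla_i\nabla_j$. Theorem 3 uses the first convention and recovers the constant printed there. With the second convention the constant is $-c$, by linearity.

**Projective invariance.** The remaining theorem of [BO], Theorem 3.3.1, concerns the projective invariance of
$$
\nabla_i\Theta_j=\partial_i\Theta_j-\Gamma^k_{ij}\Theta_k-w\,\Gamma^k_{ik}\Theta_j ,
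$$
where $\Gamma$ now denotes the connection on $N$. A projective change adds $\delta^k_i\gamma_j+\delta^k_j\gamma_i$ to $\Gamma^k_{ij}$, for some 1-form $\gamma$. It therefore adds $(2\ell+2)\gamma_i$ to $\Gamma^k_{ik}$, and adds
$$
-\gamma_j\Theta_i-\gamma_i\Theta_j+2\gamma_i\Theta_j=\gamma_i\Theta_j-\gamma_j\Theta_i
$$
to $\nabla_i\Theta_j$. So that theorem should be read as a statement about the symmetric part of $\nabla\Theta$, which is the only part that enters $A$. In this form it is the known projective invariance of the Killing operator on weighted 1-forms; see [M, §2.4].
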